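\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[top=3.5cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[theorem]
\numberwithin{equation}{section}

\title[A short proof of the fractional Giga-Kohn theorems]{A short proof of the Giga-Kohn-type theorems for the fully fractional heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sire, Wei, Wu and Ye recently classified the self-similar solutions with bounded profile of
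\begin{equation*}
(\partial_t-\Delta)^\sigma u=|u|^{p-1}u \text{ in } \R^n\times\R_{-},\quad 0<\sigma<1,
\end{equation*}
for $p>1$ and $(n-2\sigma)p\leq n+2\sigma$. We give a short proof of their theorem. It rests on an exact Pohozaev identity along the Ornstein-Uhlenbeck flow of the profile, whose integrand is nonnegative in this range. No Hermite expansion, Schauder estimate or extension problem is needed, and the critical exponent requires no separate treatment. We also obtain their Liouville theorem for solutions that are not self-similar, by writing the equation as a gradient system of local parabolic equations.
\end{abstract}

\maketitle

\section{Introduction}

A solution of the Fujita equation
\begin{equation}\label{Fujita}
u_t=\Delta u+|u|^{p-1}u
\end{equation}
that blows up at time $T$ is of Type I if $(T-t)^{\frac1{p-1}}\|u(\cdot,t)\|_{L^\infty}$ stays bounded. For $(n-2)p\le n+2$, Giga-Kohn \cite{GK85} proved that all bounded backward self-similar profiles of \eqref{Fujita} are constant, and they deduced a Liouville theorem for ancient solutions with a Type I bound. Much of the subcritical blow-up theory grew out of these two results, see \cite{GK87,GMS,MZ}.

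This paper is about the corresponding results for the fully fractional heat equation
\begin{equation}\label{eq}
(\partial_t-\Delta)^\sigma u=|u|^{p-1}u \text{ in } \R^n\times\R_{-},
\end{equation}
where $n\ge1$, $0<\sigma<1$, $p>1$ and $\R_-=(-\infty,0)$. In terms of the heat semigroup, the operator is
\begin{equation}\label{operator}
(\partial_t-\Delta)^\sigma u=\frac{\sigma}{\Gamma(1-\sigma)}\int_0^\infty\frac{u-S_hu}{h^{1+\sigma}}\,dh,\qquad S_hu(\cdot,t):=e^{h\Delta}u(\cdot,t-h).
\end{equation}
Its extension problem was introduced by Nystr\"om-Sande \cite{NS} and Stinga-Torrea \cite{ST}. For $\sigma=\frac12$, the extension of \eqref{eq} is the heat equation in a half-space with a nonlinear flux, whose blow-up was studied by Chleb\'ik-Fila \cite{CF} and Quittner \cite{Q}, among others. For general $\sigma$, Ferreira-de Pablo \cite{FP} found the Fujita exponent, and Bustamante \cite{B} proved a monotonicity formula for the extension. Guo-Ouyang-Xie \cite{GOX} ruled out positive solutions on all of $\R^n\times\R$ for $n\geq2$ and Sobolev subcritical $p$.

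Throughout the paper we put
\begin{equation*}
\beta=\frac{\sigma}{p-1},\qquad \kappa=\left(\frac{\Gamma(\beta+\sigma)}{\Gamma(\beta)}\right)^{\frac1{p-1}}.
\end{equation*}
The rescaling $u_\lambda(x,t)=\lambda^{2\beta}u(\lambda x,\lambda^2t)$ maps solutions of \eqref{eq} to solutions.

\begin{definition}[Self-similar solutions]
A solution of \eqref{eq} is self-similar if it is fixed by all the rescalings $u\mapsto u_\lambda$, $\lambda>0$.
\end{definition}

We work with the Type I bound
\begin{equation}\label{typeI}
|u(x,t)|\le M(-t)^{-\beta}\quad\text{in }\R^n\times\R_-
\end{equation}
for some $M<\infty$, and with the range of exponents
\begin{equation}\label{range}
n\le2\sigma\quad\text{or}\quad 1<p\le\frac{n+2\sigma}{n-2\sigma}.
\end{equation}
Note that \eqref{range} is equivalent to $\beta\geq\frac{n-2\sigma}{4}$. Our aim is to give simpler proofs of the two main theorems of Sire-Wei-Wu-Ye \cite{SWWY}. The first one classifies self-similar solutions.

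\begin{theorem}[{\cite[Theorem 1.1]{SWWY}}]\label{main}
Assume \eqref{range}. Then every self-similar weak solution of \eqref{eq} with the bound \eqref{typeI} is one of the functions $0$, $\kappa(-t)^{-\beta}$ and $-\kappa(-t)^{-\beta}$.
\end{theorem}

In the second one, self-similarity is replaced by a blow-up condition at the origin.

\begin{theorem}[{\cite[Theorem 1.2]{SWWY}}]\label{Liouville}
Assume \eqref{range}, and let $u$ be a weak solution of \eqref{eq} with the bound \eqref{typeI}. If $\limsup_{t\to0^-}(-t)^\beta|u(0,t)|>0$, then $u=\pm\kappa(-t)^{-\beta}$.
\end{theorem}

\begin{remark}
Weak solutions are understood as in \cite{SWWY}, see Definition \ref{weak}. They may change sign. Point values refer to the continuous representative given by Proposition \ref{Lipschitz}.
\end{remark}

\textbf{Main difficulties and ideas:} Let $\gamma$ be the Gaussian measure $(4\pi)^{-\frac n2}e^{-\frac{|z|^2}4}dz$ and let $\cL=-\Delta+\frac12z\cdot\nabla$ be the Ornstein-Uhlenbeck operator. When $\sigma=1$, the profile $v=u(\cdot,-1)$ of a self-similar solution satisfies the Giga-Kohn identity
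\begin{equation}\label{GK}
\int_{\R^n}\left(\frac1{p-1}-\frac{n-2}4+\frac{|z|^2}8\right)|\nabla v|^2d\gamma=0,
\end{equation}
and the classification can be read off from the sign of the integrand.

For $\sigma<1$, the difficulty is to see a sign. It was discovered in \cite{SWWY} that the operator acting on profiles is $\Gamma(\cL+\beta+\sigma)/\Gamma(\cL+\beta)$. This leads there to a quadratic identity for the Hermite coefficients of $v$, which contains off-diagonal terms. These are controlled by Young's inequality with a sequence of weights, defined recursively for subcritical $p$ and chosen differently for critical $p$. We are not aware of another proof for general $\sigma$.

We keep the Gamma quotient and the quadratic identity of \cite{SWWY}, and derive both again in a few lines without a basis. The new step is to evaluate the quadratic form exactly. Euler's Beta integral expresses it through $V=e^{-\tau(\cL+\beta)}v$. One integration by parts in $z$ and one in $\tau$ then give
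\begin{equation}\label{Pohozaev}
\int_0^\infty\frac{e^\tau}{(e^{2\tau}-1)^\sigma}\int_{\R^n}\left(\beta-\frac{n-2\sigma}4+\frac\sigma2\tanh\frac\tau2+\frac{|z|^2}8\right)|\nabla V|^2\,d\gamma\,d\tau=0.
\end{equation}
Theorem \ref{main} follows from \eqref{Pohozaev} just as the local result follows from \eqref{GK}.

The other simplifications come from replacing \eqref{eq} by an integral equation. First, a Lipschitz bound is all the regularity we need, and it follows from a single absorption argument. This takes the place of the iterated Schauder estimates in \cite[Section 2]{SWWY}. Second, in self-similar coordinates the memory kernel is a sum of exponentials with positive coefficients. Attaching an auxiliary unknown to each exponential is a classical device for Volterra equations, see for instance \cite{CDH,St}. Here it produces a gradient system, so the monotonicity formula needed for Theorem \ref{Liouville} is the usual parabolic energy identity. Apart from textbook analysis, we quote only the basic properties of $\cL$ recalled in Section \ref{Sec:Pre}.

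Section \ref{Sec:Pre} contains the integral equation, the Lipschitz bound and the self-similar coordinates. Identity \eqref{Pohozaev} and Theorem \ref{main} are proved in Section \ref{Sec:Class}. Sections \ref{Sec:Mono} and \ref{Sec:Liou} are needed only for Theorem \ref{Liouville}. An elementary inversion formula is checked in Appendix \ref{App}.

\medskip
{\bf Notations:}
\begin{itemize}
\item $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the inner product and the norm of $L^2(\gamma)$.
\item $A:=\cL+\beta$ and $\Lambda:=\beta+\frac12z\cdot\nabla$.
\item $F:=|u|^{p-1}u$. Since $p\beta=\beta+\sigma$, the bound \eqref{typeI} gives $|F|\le M^p(-t)^{-\beta-\sigma}$.
\end{itemize}

\section{Preliminaries}\label{Sec:Pre}

The adjoint of $S_h$ is $S_h^*\varphi(\cdot,t)=e^{h\Delta}\varphi(\cdot,t+h)$. The operator $(-\partial_t-\Delta)^\sigma$ is given by \eqref{operator} with $S_h^*$ in place of $S_h$.

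\begin{definition}[Weak solution]\label{weak}
A measurable function $u$ with the bound \eqref{typeI} is a weak solution of \eqref{eq} if
\begin{equation}\label{weakeq}
\iint_{\R^n\times\R_-}u\,(-\partial_t-\Delta)^\sigma\varphi=\iint_{\R^n\times\R_-}F\varphi\qquad\text{for all }\varphi\in C_c^\infty(\R^n\times\R_-).
\end{equation}
\end{definition}

The further integrability conditions imposed in \cite{SWWY} follow from \eqref{typeI}. To pass to an integral equation we use a form of Marchaud's classical inversion formula (cf.\ \cite{SKM}).

\begin{lemma}\label{Marchaud}
Let $a:[0,\infty)\to\R$ be Lipschitz and tend to $0$ at infinity, and let
\begin{equation}\label{ab}
b(h)=\frac\sigma{\Gamma(1-\sigma)}\int_h^\infty\frac{a(h)-a(r)}{(r-h)^{1+\sigma}}\,dr.
\end{equation}
Then $a(0)=\lim_{R\to\infty}\frac1{\Gamma(\sigma)}\int_0^Rh^{\sigma-1}b(h)\,dh$.
\end{lemma}
\begin{proof}
See Appendix \ref{App}.
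\end{proof}

For nonnegative entire solutions, representations like the next one appear in \cite{CGL,CMG}. In our setting the decay as $t\to-\infty$ replaces the sign condition.

\begin{proposition}\label{representation}
Every weak solution of \eqref{eq} with the bound \eqref{typeI} satisfies
\begin{equation}\label{intu}
u=\frac1{\Gamma(\sigma)}\int_0^\infty h^{\sigma-1}S_hF\,dh\qquad\text{a.e.\ in }\R^n\times\R_-.
\end{equation}
\end{proposition}
\begin{proof}
For a Schwartz function $\psi$ on $\R^{n+1}$ we have
\begin{equation}\label{L1}
\|\psi-S_h^*\psi\|_{L^1}\le\min\{2\|\psi\|_{L^1},\,h\|\psi_t+\Delta\psi\|_{L^1}\}.
\end{equation}
So the integral defining $(-\partial_t-\Delta)^\sigma\psi$ converges in $L^1$, with norm at most $C\|\psi\|_{W^{2,1}}$. It vanishes for $t>-\delta$ if $\psi$ does, and $u$ and $F$ are bounded for $t\le-\delta<0$. By a cut-off, \eqref{weakeq} therefore holds for every Schwartz function that vanishes for $t>-\delta$.

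Fix $\varphi\in C_c^\infty(\R^n\times\R_-)$ and put $a(h)=\iint u\,S_h^*\varphi$ and $b(h)=\iint F\,S_h^*\varphi$. By \eqref{L1}, $a$ is Lipschitz. By \eqref{typeI}, $|a(h)|\le C(1+h)^{-\beta}$ and $|b(h)|\le C(1+h)^{-\beta-\sigma}$. Equation \eqref{weakeq} with the test function $S_h^*\varphi$ is exactly \eqref{ab}. The conclusion of Lemma \ref{Marchaud} is then \eqref{intu} tested against $\varphi$.
\end{proof}

From now on we use only \eqref{typeI} and \eqref{intu}. Both are invariant under $u\mapsto u_\lambda$.

\begin{proposition}\label{Lipschitz}
If $u$ satisfies \eqref{typeI} and \eqref{intu}, then it has a locally Lipschitz representative, and
\begin{equation}\label{Lipu}
(-t)^{\beta+\frac12}|\nabla u|+(-t)^{\beta+1}|u_t|\le C(n,\sigma,p,M).
\end{equation}
\end{proposition}
\begin{proof}
Equation \eqref{intu} reads $u=G*F$, where
\begin{equation*}
G(x,h)=\frac{h^{\sigma-1}}{\Gamma(\sigma)}(4\pi h)^{-\frac n2}e^{-\frac{|x|^2}{4h}}\mathbf 1_{h>0}.
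\end{equation*}
With a smooth cut-off in $h$ near $0$, split $G=G_1+G_2$ so that $pM^{p-1}\|G_1\|_{L^1}\le\frac12$ and $G_2$ vanishes for small $h$. Then $G_2$ is smooth and $\|\nabla_{x,h}G_2(\cdot,h)\|_{L^1(\R^n)}\le Ch^{\sigma-1}$. Hence on $\Omega=\R^n\times(-\infty,-1)$,
\begin{equation*}
|\nabla_{x,t}(G_2*F)|\le C\int_0^\infty h^{\sigma-1}(1+h)^{-\beta-\sigma}dh\le C.
\end{equation*}
For $\xi\in\R^n\times(-\infty,0]$, let $\omega=\|u(\cdot+\xi)-u\|_{L^\infty(\Omega)}\le 2M$. The same difference of $F$ is at most $pM^{p-1}\omega$ on $\Omega$, and convolution with $G_1$ involves only earlier times. Thus $\omega\le\frac12\omega+C|\xi|$, that is, $u$ is Lipschitz on $\Omega$ with constant $2C$. Applying this to every $u_\lambda$ gives \eqref{Lipu}.
\end{proof}

For this representative both sides of \eqref{intu} are continuous, so \eqref{intu} holds everywhere. We now pass to the self-similar coordinates
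\begin{equation*}
z=\frac x{\sqrt{-t}},\quad s=-\log(-t),\quad u(x,t)=(-t)^{-\beta}v(z,s),\quad f:=|v|^{p-1}v.
\end{equation*}
Since $u_t=(-t)^{-\beta-1}(v_s+\Lambda v)$, the bounds \eqref{typeI} and \eqref{Lipu} give
\begin{equation}\label{Lipv}
|v|\le M,\qquad|\nabla v|\le C,\qquad|v_s|\le C(1+|z|).
\end{equation}

We recall (see \cite[Section 2.7]{BGL}) that $\cL$ is the nonnegative self-adjoint operator on $L^2(\gamma)$ associated with the form $\int|\nabla g|^2d\gamma$, and that its semigroup is given by Mehler's formula
\begin{equation}\label{Mehler}
e^{-\tau\cL}g(z)=\int_{\R^n}g\big(e^{-\frac\tau2}z+\sqrt{1-e^{-\tau}}\,y\big)\,d\gamma(y).
\end{equation}
Compare this with $S_hU(x,t)=\int U(x+\sqrt h\,y,t-h)\,d\gamma(y)$. For $U=(-t)^{-b}g(z,s)$ with $g$ bounded, we find
\begin{equation}\label{dictionary}
S_hU(x,t)=(-t)^{-b}\big[e^{-\tau(\cL+b)}g(\cdot,s-\tau)\big](z),\qquad\text{where }h=(-t)(e^\tau-1).
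\end{equation}
Taking $U=F$ and $b=\beta+\sigma$, we see that \eqref{intu} is equivalent to
\begin{equation}\label{intv}
v(\cdot,s)=\frac1{\Gamma(\sigma)}\int_0^\infty(1-e^{-\tau})^{\sigma-1}e^{-\tau A}f(\cdot,s-\tau)\,d\tau.
\end{equation}
In particular, Proposition \ref{Lipschitz} applies to every bounded solution of \eqref{intv}. Functions of $A\geq\beta$ are defined by the spectral theorem. We compute them with Euler's Beta integral
\begin{equation}\label{Beta}
\frac1{\Gamma(\theta)}\int_0^\infty(1-e^{-\tau})^{\theta-1}e^{-\lambda\tau}d\tau=\frac{\Gamma(\lambda)}{\Gamma(\lambda+\theta)},\qquad\lambda,\theta>0.
\end{equation}

\section{Classification of self-similar solutions}\label{Sec:Class}

In this section $v=v(z)$ is a bounded solution of \eqref{intv} that does not depend on $s$, and $u=(-t)^{-\beta}v(z)$. By \eqref{Lipu}, both $\nabla v$ and $\Lambda v$ are bounded. We begin by pairing the equation for $u$ with the equation for $u_t$.

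\begin{lemma}\label{orthogonality}
The function $q:=A^{-1}f$ satisfies $q=\frac{\Gamma(A+\sigma)}{\Gamma(A+1)}v$ and $\langle\cL q,\Lambda v\rangle=0$.
\end{lemma}
\begin{proof}
Let $J$ be the bounded self-adjoint operator $\frac{\Gamma(A+1)}{\Gamma(A+1+\sigma)}$. By \eqref{intv} and \eqref{Beta},
\begin{equation}\label{profile}
v=\frac{\Gamma(A)}{\Gamma(A+\sigma)}f=\frac{\Gamma(A+1)}{\Gamma(A+\sigma)}q=J(A+\sigma)q,
\end{equation}
which gives the first claim. Next, we have
\begin{equation*}
u_t=(-t)^{-\beta-1}\Lambda v,\qquad F_t=(-t)^{-\beta-1-\sigma}p|v|^{p-1}\Lambda v.
\end{equation*}
As $\Lambda v$ is bounded, we may differentiate \eqref{intu} in $t$ under the integral sign. So the pair $(u_t,F_t)$ also satisfies \eqref{intu}. The computation that led to the first equality in \eqref{profile}, with $\beta+1$ in place of $\beta$, now gives $\Lambda v=J(p|v|^{p-1}\Lambda v)$. By the symmetry of $J$,
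\begin{equation*}
\langle(A+\sigma)q,\Lambda v\rangle=\langle v,p|v|^{p-1}\Lambda v\rangle=p\langle f,\Lambda v\rangle=\langle pAq,\Lambda v\rangle.
\end{equation*}
Finally, $pA-(A+\sigma)=(p-1)\cL$ because $(p-1)\beta=\sigma$.
\end{proof}

Written in the Hermite basis, the relation $\langle\cL q,\Lambda v\rangle=0$ is \cite[Proposition 3.1]{SWWY}. We evaluate it along the semigroup instead.

\begin{proposition}[Pohozaev identity]\label{PohozaevProp}
For all $n\geq1$ and $p>1$, the function $V(\cdot,\tau)=e^{-\tau A}v$ satisfies \eqref{Pohozaev}.
\end{proposition}
\begin{proof}
By \eqref{Mehler}, $V$ is smooth for $\tau>0$, its $z$-derivatives of each order are bounded locally uniformly in $\tau$, and
\begin{equation}\label{decay}
|\nabla V|\le Ce^{-(\beta+\frac12)\tau}.
\end{equation}
Formula \eqref{Beta} with $\theta=1-\sigma$, and with $2\tau$ as the variable of integration, gives
\begin{equation*}
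q=\frac{\Gamma(A+\sigma)}{\Gamma(A+1)}v=\frac2{\Gamma(1-\sigma)}\int_0^\infty\frac{e^{-2\tau A}v}{(e^{2\tau}-1)^\sigma}\,d\tau.
\end{equation*}
We insert this into $\langle\cL q,\Lambda v\rangle=0$ and move one factor $e^{-\tau A}$ onto $\Lambda v$:
\begin{equation}\label{split}
\int_0^\infty\frac{\langle\cL V,e^{-\tau A}\Lambda v\rangle}{(e^{2\tau}-1)^\sigma}\,d\tau=0.
\end{equation}
Fubini's theorem applies here because all the spectral multipliers are nonnegative, so that the integral of the absolute value is at most $C\|\cL q\|\,\|\Lambda v\|<\infty$.

By \eqref{dictionary}, $S_hu=(-t)^{-\beta}V(z,\tau)$ and $S_hu_t=(-t)^{-\beta-1}e^{-\tau}e^{-\tau A}\Lambda v$. For fixed $h$ we have $\partial_t\tau=(1-e^{-\tau})/(-t)$. So the identity $S_hu_t=\partial_tS_hu$ reads
\begin{equation}\label{commutation}
e^{-\tau A}\Lambda v=e^\tau\Lambda V+(e^\tau-1)V_\tau.
\end{equation}
Put
\begin{equation*}
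N(\tau)=\int_{\R^n}|\nabla V|^2d\gamma,\qquad m(\tau)=\frac{e^\tau}{(e^{2\tau}-1)^\sigma},\qquad\mu(\tau)=\frac{(e^\tau-1)^{1-\sigma}}{(e^\tau+1)^\sigma}.
\end{equation*}
Since $\langle\cL V,V_\tau\rangle=\frac12N'$, equations \eqref{split} and \eqref{commutation} give
\begin{equation}\label{twoterms}
\int_0^\infty\Big(m\,\langle\cL V,\Lambda V\rangle+\frac12\mu N'\Big)d\tau=0.
\end{equation}
The first term is the local Giga-Kohn expression. Integrating by parts in $z$,
\begin{equation}\label{local}
\begin{aligned}
\langle\cL V,\Lambda V\rangle&=\int_{\R^n}\Big(\big(\beta+\tfrac12\big)|\nabla V|^2+\tfrac14z\cdot\nabla|\nabla V|^2\Big)d\gamma\\
&=\int_{\R^n}\Big(\beta+\frac12-\frac n4+\frac{|z|^2}8\Big)|\nabla V|^2d\gamma.
\end{aligned}
\end{equation}
In the second term we integrate by parts in $\tau$. By \eqref{decay}, $\mu N\to0$ both as $\tau\to0$ and as $\tau\to\infty$, and $m(1+|z|^2)|\nabla V|^2$ is integrable for $d\gamma\,d\tau$. As $\mu'=m\,(1-\sigma-\sigma\tanh\frac\tau2)$, we get
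\begin{equation}\label{time}
\frac12\int_0^\infty\mu N'\,d\tau=\int_0^\infty m\Big(\frac{\sigma-1}2+\frac\sigma2\tanh\frac\tau2\Big)N\,d\tau.
\end{equation}
Substituting \eqref{local} and \eqref{time} into \eqref{twoterms} yields \eqref{Pohozaev}.
\end{proof}

\begin{corollary}\label{constants}
Under \eqref{range}, every bounded solution of \eqref{intv} that does not depend on $s$ equals $0$, $\kappa$ or $-\kappa$.
\end{corollary}
\begin{proof}
Since $\beta\ge\frac{n-2\sigma}4$, the bracket in \eqref{Pohozaev} is positive. Hence $\nabla V=0$ for all $\tau>0$, and letting $\tau\to0$ shows that $v$ is constant. Now \eqref{profile} says that $\kappa^{p-1}v=|v|^{p-1}v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{Sec:Pre}, $v=(-t)^\beta u$ is a bounded solution of \eqref{intv}. Self-similarity means that it does not depend on $s$, so Corollary \ref{constants} applies.
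\end{proof}

\begin{remark}
As $\sigma\to1$, the weight $2m(\tau)/\Gamma(1-\sigma)$ tends to the unit mass at $\tau=0$, and \eqref{Pohozaev} formally turns into \eqref{GK}. The halving of the semigroup in \eqref{split} also occurs in \cite[Lemma 4.1]{SWWY}, where it serves the monotonicity formula.
\end{remark}

\section{Monotonicity formula}\label{Sec:Mono}

Now let $v$ be any bounded solution of \eqref{intv}, with any $p>1$. By \eqref{Lipv}, $v$ and $f$ are bounded Lipschitz functions of $s$ with values in $L^2(\gamma)$. A prime will denote the derivative in $s$.

By the binomial series and \eqref{Beta},
\begin{equation}\label{binomial}
\frac{(1-e^{-\tau})^{\sigma-1}}{\Gamma(\sigma)}=\sum_{j=0}^\infty\alpha_je^{-j\tau}\quad\text{with }\alpha_j>0,\qquad\sum_{j=0}^\infty\frac{\alpha_j}{\beta+j}=\frac{\Gamma(\beta)}{\Gamma(\beta+\sigma)}<\infty.
\end{equation}
We define
\begin{equation*}
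w_j(s)=\int_0^\infty e^{-\tau(A+j)}f(s-\tau)\,d\tau.
\end{equation*}
The derivative $w_j'$ is the same convolution with $f'\in L^\infty(\R;L^2(\gamma))$ in place of $f$. So $w_j\in C^1(\R;L^2(\gamma))$, and $A\ge\beta$ gives
\begin{equation}\label{wbound}
\|w_j(s)\|+\|w_j'(s)\|\le\frac C{\beta+j}.
\end{equation}
Moreover, $w_j(s+\epsilon)=e^{-\epsilon(A+j)}w_j(s)+\epsilon f(s)+o(\epsilon)$ as $\epsilon\to0^+$. It follows that $w_j(s)$ lies in the domain of $A$, and together with \eqref{intv} we obtain the system
\begin{equation}\label{system}
w_j'+(A+j)w_j=f,\qquad v=\sum_{j=0}^\infty\alpha_jw_j.
\end{equation}
By \eqref{binomial} and \eqref{wbound}, the series for $v$ and its termwise derivative converge in $L^2(\gamma)$, uniformly in $s$. The energy and the dissipation of \eqref{system} are
\begin{equation*}
E(s)=\frac12\sum_{j=0}^\infty\alpha_j\langle(A+j)w_j,w_j\rangle-\frac1{p+1}\int_{\R^n}|v|^{p+1}d\gamma,\qquad D(s)=\sum_{j=0}^\infty\alpha_j\|w_j'\|^2.
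\end{equation*}

\begin{proposition}[Monotonicity formula]\label{monotonicity}
The function $E$ is bounded and $E'=-D$. Moreover, with $c_p=\frac12-\frac1{p+1}>0$,
\begin{equation}\label{Evalue}
\Big|E(s)-c_p\int_{\R^n}|v(z,s)|^{p+1}d\gamma\Big|\le C\sqrt{D(s)}.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{system},
\begin{equation*}
E=c_p\int_{\R^n}|v|^{p+1}d\gamma-\frac12\sum_{j=0}^\infty\alpha_j\langle w_j',w_j\rangle.
\end{equation*}
With \eqref{binomial}, \eqref{wbound} and the Cauchy-Schwarz inequality, this gives the boundedness of $E$ and \eqref{Evalue}.

Since $A$ is symmetric and $(A+j)w_j=f-w_j'$ is continuous in $s$, the function $\frac12\langle(A+j)w_j,w_j\rangle$ has derivative $\langle f-w_j',w_j'\rangle$. This is $O(\frac1{\beta+j})$ uniformly in $s$, so we may differentiate $E$ term by term:
\begin{equation*}
E'=\sum_{j=0}^\infty\alpha_j\langle f-w_j',w_j'\rangle-\langle f,v'\rangle=-D.\qedhere
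\end{equation*}
\end{proof}

\section{Liouville Theorem}\label{Sec:Liou}

It remains to compare the energies at $s=\pm\infty$, as in \cite{GK85} and \cite[Section 5]{SWWY}. Let $v$ be a bounded solution of \eqref{intv}. By Proposition \ref{monotonicity}, the limits $E(\pm\infty)$ exist and
\begin{equation}\label{total}
\int_\R D(s)\,ds=E(-\infty)-E(+\infty)<\infty.
\end{equation}

\begin{proposition}\label{limits}
Assume \eqref{range}, and let $s_i\to+\infty$ or $s_i\to-\infty$. Along a subsequence, $v(z,s_i+s)$ converges locally uniformly in $\R^n\times\R$ to a constant $\ell\in\{0,\kappa,-\kappa\}$, and $E(s_i)\to c_p|\ell|^{p+1}$.
\end{proposition}
\begin{proof}
By \eqref{Lipv} and the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly to a bounded function $\bar v$. By \eqref{Mehler} and dominated convergence, $\bar v$ solves \eqref{intv}.

Fix $a<b$. For each $j$, \eqref{total} gives
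\begin{equation*}
\alpha_j\|w_j(s_i+b)-w_j(s_i+a)\|^2\le(b-a)\int_{s_i+a}^{s_i+b}D(s)\,ds\to0.
\end{equation*}
Since the series in \eqref{system} converges uniformly, $\bar v(\cdot,b)=\bar v(\cdot,a)$. By Corollary \ref{constants}, $\bar v$ is a constant $\ell\in\{0,\kappa,-\kappa\}$. To find the limit of $E$, integrate \eqref{Evalue} over $(s_i,s_i+1)$ and let $i\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Liouville}]
By assumption, $|v(0,s_i)|$ stays away from zero along some sequence $s_i\to+\infty$. For this sequence Proposition \ref{limits} gives $\ell=\pm\kappa$, so $E(+\infty)=c_p\kappa^{p+1}$. Applied to any sequence tending to $-\infty$, it gives $E(-\infty)\le c_p\kappa^{p+1}$. Then \eqref{total} forces $D\equiv0$. Hence no $w_j$ depends on $s$, and neither does $v$. Therefore $v\equiv\ell=\pm\kappa$.
\end{proof}

\appendix

\section{Proof of the inversion formula}\label{App}

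\begin{proof}[Proof of Lemma \ref{Marchaud}]
Let $\epsilon_R=\sup_{r\ge R}|a(r)|$. For $0<h<R$, an integration by parts over $(h,R)$ in \eqref{ab} gives
\begin{equation*}
\Gamma(1-\sigma)\,b(h)=-\int_h^R\frac{a'(r)}{(r-h)^\sigma}\,dr+\sigma\int_R^\infty\frac{a(R)-a(r)}{(r-h)^{1+\sigma}}\,dr.
\end{equation*}
The last term is at most $2\epsilon_R(R-h)^{-\sigma}$ in absolute value. We multiply by $h^{\sigma-1}$ and integrate over $(0,R)$. Since $\int_0^rh^{\sigma-1}(r-h)^{-\sigma}dh=\Gamma(\sigma)\Gamma(1-\sigma)$ for every $r>0$, Fubini's theorem yields
\begin{equation*}
\left|\frac1{\Gamma(\sigma)}\int_0^Rh^{\sigma-1}b(h)\,dh-\big(a(0)-a(R)\big)\right|\le2\epsilon_R.
\end{equation*}
Both $a(R)$ and $\epsilon_R$ tend to $0$ as $R\to\infty$.
\end{proof}

\end{document}
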